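\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,titlesec,geometry}
\usepackage[hidelinks]{hyperref}
\titleformat*{\subsection}{\itshape\mdseries}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Aa}{\mathrm A_\infty}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C_\beta}
\newcommand{\sO}{\mathscr O}
\newcommand{\hO}{\widehat{\mathscr O}}
\newcommand{\hS}{\widehat S}
\newcommand{\sI}{\mathscr I}
\newcommand{\sA}{\mathscr A}
\newcommand{\sD}{\mathscr D}
\newcommand{\db}{\bar\partial}
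\newcommand{\one}{\mathbf 1}
\newcommand{\shom}{\mathscr H\!om}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\title{Formality of Lagrangian sheaves and a categorical neighbourhood theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $L$ be a compact K\"ahler Lagrangian in a holomorphic symplectic manifold $X$. We consider semistable sheaves on arbitrary thickenings of $L$ whose Chern character is a multiple of that of $K_L^{1/2}$, possibly twisted by a $(1,1)$-class from $X$. We show that their differential graded category is independent of $X$, and that its polystable objects span a formal subcategory. The case of the sheaf $K_L^{1/2}$ is a theorem of Mladenov. When $X$ is quasi-projective, formality extends to all nearby polystable sheaves, whose supports may be singular.
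\end{abstract}

\subsection{Introduction.}

Throughout, $X$ is a holomorphic symplectic manifold of dimension $2n$, not assumed compact or K\"ahler, and $i:L\hookrightarrow X$ is a connected compact Lagrangian submanifold with a K\"ahler form $\omega$. Our starting point is the following result.

\begin{theorem}[Mladenov \cite{M1}]\label{old}
For any square root of $K_L$, the dg algebra $\RHom(i_*K_L^{1/2},i_*K_L^{1/2})$ is quasi-isomorphic to $H^\bullet(L,\C)$.
\end{theorem}

For the zero section of $T^*L$, this is a rank one case of Simpson's formality theorem for Higgs bundles \cite{S2}. A neighbourhood of $L$ in $X$ is usually not isomorphic to one of the zero section, even to first order. We prove that formality in higher rank nevertheless holds in every $X$.

Let $\sI$ be the ideal of $L$ and $\hO=\varprojlim\sO_X/\sI^k$. A coherent sheaf $F$ is \emph{supported on $L$} if some power of $\sI$ kills it. It then has a class $[F]=\sum_k[\sI^kF/\sI^{k+1}F]$ in the Grothendieck group of coherent sheaves on $L$, whose rank $r(F)$ is the multiplicity of $F$. For such sheaves, pure of dimension $n$, we define stability, semistability and polystability by the slope $\int_Lc_1[F]\,\omega^{n-1}/r(F)$.

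\begin{definition}
A class $\beta\in H^2(L,\mathbf R)$ is \emph{admissible} if its image in $H^2(L,\hO)$ is zero. Put
\[
\nu(F)=\ch[F]\cdot\exp\big(-\tfrac12c_1(K_L)-\beta\big),
\]
with components $\nu_k(F)\in H^{2k}(L,\mathbf R)$. Let $\cC(X)$ be the full dg subcategory of the derived category of $X$ formed by the semistable sheaves supported on $L$ with
\[
\int_L\nu_k(F)\,\omega^{n-k}=0\qquad(1\le k\le n).
\]
\end{definition}

The zero class is admissible, and so is the class of any closed real $(1,1)$-form on a neighbourhood of $L$. Admissible classes have type $(1,1)$, and for $X=T^*L$ every real $(1,1)$-class is admissible. Our main result is the following.

\begin{theorem}\label{A}
For admissible $\beta$, the polystable objects of $\cC(X)$ span a formal dg category. To each of them one can attach a projectively flat bundle $\mathbb V_F$ of rank $r(F)$ on $L$, in such a way that the bundles $\shom(\mathbb V_F,\mathbb V_G)$ are flat and
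\[
\RHom(F,G)\simeq H^\bullet\big(L,\shom(\mathbb V_F,\mathbb V_G)\big)
\]
compatibly with composition. The right side is cohomology with local coefficients.
\end{theorem}

We deduce it from a categorical substitute for Weinstein's neighbourhood theorem.

\begin{theorem}\label{B}
For admissible $\beta$ there is a quasi-equivalence
\[
\Phi:\cC(X)\simeq\cC(T^*L)
\]
preserving multiplicity, stability and polystability. The objects on the right are the semistable Higgs bundles $E$ with nilpotent Higgs field and $\nu(E)=r(E)$. If $E$ is a polystable vector bundle and $i_*E\in\cC(X)$, then $\Phi(i_*E)$ is $E$ with zero Higgs field.
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item Theorem \ref{old} is the case $\beta=0$, $F=i_*K_L^{1/2}$. In general no square root is needed. For instance, $\RHom(i_*\sO_L,i_*\sO_L)\simeq H^\bullet(L,\C)$ whenever a non-zero power of $K_L$ extends to $X$.
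\item A stable object of $\cC(T^*L)$ with non-zero Higgs field corresponds to a stable sheaf on $X$ which is not an $\sO_L$-module. So non-reduced supports do occur.
\item Both theorems fail for general $(1,1)$-classes $\beta$, by Example \ref{example}.
\end{enumerate}
\end{remark}

In the algebraic case the support may also move away from $L$ and become singular.

\begin{theorem}\label{Cc}
Suppose $X$ is quasi-projective, $\sO_X(1)$ is ample and $[\omega]=c_1(\sO_L(1))$. Let $\beta$ be admissible and $F\in\cC(X)$ polystable. Then $F$ has a Zariski open neighbourhood, in the moduli space of Gieseker semistable sheaves with proper support on $X$, in which $\RHom(G,G)$ is formal for every Gieseker polystable sheaf $G$.
\end{theorem}

One would like formality for every polystable sheaf with compact Lagrangian support whose Mukai vector lies in the middle degree. We do not prove this. Theorem \ref{Cc} reaches singular supports only near sheaves whose reduced support is smooth.

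\subsection{Method of proof.}

The formal neighbourhood of $L$ is obtained from that of the zero section by replacing $\db$ with $\db+\{\alpha,-\}$ for a Maurer--Cartan element $\alpha$. After quantisation, $\{\alpha,-\}$ becomes the commutator with $\alpha/\hbar$. The two quantised categories therefore differ by a gauge transformation with poles at $\hbar=0$.

On the cotangent side, the K\"ahler identities show that the quantised category of systems of Hodge bundles is constant in $\hbar$. We factor the gauge transformation into a regular part and a polar part. Constancy forces the polar part to act trivially, so we may set $\hbar=0$ in the regular part. Finally, every object of $\cC(X)$ degenerates to a system of Hodge bundles, and so is covered by this comparison.

\subsection{Context.}

The idea of proving formality by quantising and then returning to $\hbar=0$ is taken from \cite{M1}, which uses the quantisation of D'Agnolo and Schapira \cite{DS} and the criteria of Kaledin and Lunts \cite{Ka,Lu}. In \cite{M2}, Mladenov extends Theorem \ref{old} to countable collections of cleanly intersecting compact K\"ahler Lagrangians, the objects still being square roots of canonical bundles. We enlarge the class of sheaves instead, and do not treat collections. For $n=1$, formality of polystable sheaves on projective K3 and abelian surfaces is studied in \cite{BZ,BMM}.

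Sheaves on a K3 surface were degenerated to Higgs bundles by Donagi, Ein and Lazarsfeld \cite{DEL}. For quantisation near a Lagrangian and the role of $\frac12c_1(K_L)$, see also \cite{BGKP,GS}. Our Dolbeault models follow Block and Yu \cite{Bl,Yu}. The filtration of \S\ref{filt} adapts Simpson's destabilising modifications \cite{S4}, and the factorisation of \S\ref{pole} is the familiar Birkhoff decomposition.

\subsection{Plan of paper.}

Section \ref{s1} is algebraic and ends with the factorisation argument. Section \ref{s2} recalls what we need on Higgs bundles, and constructs the filtrations, the Dolbeault model and its quantisation. The three theorems are proved in Section \ref{s3}.

\subsection{Conventions.}

We work over $\C$ with the Koszul sign rule. A \emph{weighted space} is a graded vector space with a second grading, the weight, which is bounded below and takes values in $\frac1N\Z$ for some $N$. A hat denotes the product over all weights. The variable $\hbar$ has degree $0$ and weight $1$. We write $\sA^{p,q}$ for sheaves of smooth forms on $L$ and $A^{p,q}$ for their global sections.

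The dg derived category $\mathbf D(X)$ is the dg quotient of complexes of $\sO_X$-modules by acyclic ones. Two dg categories related by an $\Aa$-quasi-equivalence are related by a zigzag of dg quasi-equivalences \cite{LH,Se}, and we use this freely.

\section{Curved \texorpdfstring{$\Aa$}{A-infinity}-categories}\label{s1}

We recall twisting by Maurer--Cartan elements, as in \cite{FOOO}. We then show that a constant family over $\C[\hbar]$ is unchanged by certain twists with a pole.

\subsection{Maurer--Cartan elements.}

Let $\mathcal V$ be a set of objects with a weighted space $\mathcal V(x,y)$ for each pair. Let $\mathfrak c_w$ be the space of Hochschild cochains of $\mathcal V$, with components of all arities $k\ge0$, which raise weight by $w$. The product $\mathfrak c=\prod_{w\in\Z_{\ge0}}\mathfrak c_w$ is a graded Lie algebra under the Gerstenhaber bracket. A \emph{curved $\Aa$-structure} is an element $m=(m_k)_{k\ge0}$ of degree $1$ with $[m,m]=0$ and $m_0$ of positive weight. The pro-unipotent group $\exp\mathfrak c^0_{>0}$ acts on these structures.

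\begin{definition}
The $\Aa$-category $\MC(m)$ has as objects the pairs $(x,a)$, where $a\in\widehat{\mathcal V}^1(x,x)$ has positive weight and $\sum_km_k(a,\dots,a)=0$. Its morphism spaces are the $\widehat{\mathcal V}(x,y)$. Its operations are obtained from $m$ by inserting the elements $a$ in all possible ways.
\end{definition}

These sums are finite in each weight. For a curved dg category with differential $d$ and curvatures $R_x$, the equation reads $R_x+da+a^2=0$. In that case $\MC(m)$ is a dg category, with differential $f\mapsto df+a'f-(-1)^{|f|}fa$.

\begin{lemma}\label{gauge}
Each $g\in\exp\mathfrak c^0_{>0}$ induces an $\Aa$-isomorphism $\MC(m)\to\MC(gm)$, of the form $(x,a)\mapsto(x,a')$ on objects.
\end{lemma}
\begin{proof}
Exponentiating the coderivation $\log g$ of the bar construction gives a curved $\Aa$-functor $(g_k)_{k\ge0}$ from $m$ to $gm$, equal to the identity modulo positive weight. Put $a'=\sum_kg_k(a,\dots,a)$, and define the functor on morphisms by inserting the elements $a$ into the $g_k$. The functor equations with all inputs equal to $a$ show that $a'$ is Maurer--Cartan. With further inputs they give the functor equations for the twisted operations. The inverse is induced by $g^{-1}$.
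\end{proof}

\subsection{Constant families.}

Let $\cB$ be a weighted dg category over $\C[\hbar]$ without $\hbar$-torsion, and let $\cB_0=\cB/\hbar\cB$. We call $\cB$ \emph{constant} if there are a weighted dg category $\mathcal K$ over $\C$ with the same objects and a weight-preserving quasi-isomorphism $\mathcal K[\hbar]\to\cB$.

\begin{lemma}\label{constant}
If $\cB$ is constant, there is a weight-preserving $\C[\hbar]$-linear $\Aa$-isomorphism $\cB\to\cB_0[\hbar]$ which is the identity modulo $\hbar$.
\end{lemma}
\begin{proof}
Torsion-free weighted $\C[\hbar]$-modules are free, and the cohomology $H$ of $\cB$ is free. So the morphism complexes split as $H\oplus N$, where $N$ is the cone of the identity of a free module. In particular $N\cong N_0[\hbar]$ as a complex.

We recall the standard argument which makes this a splitting of $\Aa$-structures. The complex $\Hom(\cB^{\otimes k},\cB)$ is the sum of $\Hom(H^{\otimes k},H)$, with zero differential, and a contractible complex. Suppose that $m_2,\dots,m_{k-1}$ lie in the first summands. Then so does $[m_1,m_k]$, by the $\Aa$-relations. The second component of $m_k$ is therefore closed, hence exact, and an isomorphism $(\mathrm{id},0,\dots,0,f_k,0,\dots)$ removes it. In the limit, $\cB\cong(H,m)\oplus N$, where $N$ carries only its differential.

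Let $\mathcal K'$ be a weighted minimal model of $\mathcal K$. The composite $\mathcal K'[\hbar]\to\cB\to(H,m)$ is a quasi-isomorphism of minimal $\Aa$-categories, hence an isomorphism. We obtain $\cB\cong(\mathcal K'\oplus N_0)[\hbar]$. Now compose with the inverse of the reduction of this isomorphism modulo $\hbar$.
\end{proof}

\subsection{Twists with a pole.}\label{pole}

Suppose given, for each object $x$, an element $\gamma_x\in\hbar^{-1}\widehat\cB^1(x,x)$ whose weights are positive integers. For $f:x\to y$ put
\[
d^\gamma f=df+\gamma_yf-(-1)^{|f|}f\gamma_x,\qquad R_x=d\gamma_x+\gamma_x^2.
\]
We call $\gamma$ \emph{regular} if $d^\gamma$ preserves $\widehat\cB$ and each $R_x$ lies in $\widehat\cB$. Reduction modulo $\hbar$ then gives a curved dg category $\cB_0^\gamma$.

\begin{theorem}\label{rigid}
If $\cB$ is constant and $\gamma$ is regular, there is an $\Aa$-isomorphism $\MC(\cB_0^\gamma)\cong\MC(\cB_0)$, of the form $(x,a)\mapsto(x,a')$ on objects.
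\end{theorem}
\begin{proof}
Let $\mathfrak c$ be the Lie algebra of $\C[\hbar^{\pm1}]$-multilinear cochains of $\cB_0[\hbar^{\pm1}]$, formed as before as a product over $w\ge0$. It is the direct sum of two Lie subalgebras $\mathfrak c_+$ and $\mathfrak c_-$, consisting of the cochains whose values on $\cB_0$ lie in $\cB_0[\hbar]$ and in $\hbar^{-1}\cB_0[\hbar^{-1}]$ respectively.

Conjugation by the isomorphism of Lemma \ref{constant} identifies the cochains of $\cB[\hbar^{-1}]$ with $\mathfrak c$, and those of $\cB$ with $\mathfrak c_+$. The structure of $\cB$ becomes the structure $m$ of $\cB_0$. As $m$ does not involve $\hbar$, we have $[m,\mathfrak c_-]\subset\mathfrak c_-$.

The twisted structure $m^\gamma$ lies in $\mathfrak c_+$ by regularity. Twisting is the action of the exponential of $\pm\gamma$, viewed as a cochain of arity zero, so $m^\gamma=gm$ for some $g\in\exp\mathfrak c^0_{>0}$. By induction on weight, write $g=g_+g_-$ with $\log g_\pm\in\mathfrak c_\pm$ of positive weight. Then
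\[
g_+^{-1}m^\gamma-m=g_-m-m\in\mathfrak c_+\cap\mathfrak c_-=0.
\]
Hence $m^\gamma=g_+m$. Set $\hbar=0$ and apply Lemma \ref{gauge}.
\end{proof}

\section{Higgs sheaves and quantisation}\label{s2}

This section constructs the pair $(\cB,\gamma)$ to which Theorem \ref{rigid} will be applied. Until Proposition \ref{twist}, $\beta$ may be any real $(1,1)$-class.

\subsection{Higgs bundles.}

Let $S=\operatorname{Sym}T_L$, with $T_L$ in weight $1$. In local coordinates $z_j$ we write $\xi_j\in S$ for $\partial/\partial z_j$. Hamiltonian vector fields identify $\sI/\sI^2$ with $T_L$, so $\gr_\sI\sO_X=S$. We regard a Higgs sheaf $(E,\theta)$ as an $S$-module, and hence as a sheaf on $T^*L$, by letting $v\in T_L$ act as $-\theta(v)$. For Higgs sheaves and for sheaves supported on $L$, put
\[
\deg F=\int_L\nu_1(F)\,\omega^{n-1},\qquad q(F)=\Big(\int_L\nu_k(F)\,\omega^{n-k}\Big)_{2\le k\le n}.
\]
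Both are additive. We order the values of $q$ lexicographically.

\begin{theorem}[Simpson \cite{S1}, Biswas--Schumacher \cite{BS}]\label{HE}
A stable reflexive Higgs sheaf $E$ of rank $r$ satisfies $\int_L(2r\ch_2-c_1^2)\,\omega^{n-2}\le0$. Suppose that equality holds or that $n=1$. Then $E$ is locally free. For any closed imaginary $(1,1)$-form $\kappa$ representing $-2\pi\sqrt{-1}\,c_1(E)/r$, it has a Hermitian metric, unique up to a constant, for which $D'=\partial+\theta^*$ and $D''=\db+\theta$ satisfy
\[
D'^2=D''^2=0,\qquad D'D''+D''D'=\kappa\cdot\mathrm{id}.
\]
\end{theorem}

If $E$ and $E'$ are sums of such bundles with the same $\kappa$, then $\shom(E,E')$ is a harmonic bundle.

\begin{theorem}[Simpson {\cite[\S2]{S2}}]\label{two}
For forms with values in a harmonic bundle on $L$, the natural maps from $(\ker D',D'')$ to $(A^\bullet,D'')$, to $(A^\bullet,D'+D'')$ and to $(\ker D'/\operatorname{im}D',0)$ are quasi-isomorphisms.
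\end{theorem}

\begin{lemma}\label{lex}
A stable torsion-free Higgs sheaf $E$ of degree $0$ has $q(E)\le0$. If $q(E)=0$, then $E$ is locally free and $\nu(E)=r(E)$.
\end{lemma}
\begin{proof}
This is clear for $n=1$. For the stable sheaf $E^{\vee\vee}$, Theorem \ref{HE} and the Hodge index theorem give
\[
2r\int_L\nu_2\,\omega^{n-2}\le\int_L\nu_1^2\,\omega^{n-2}\le0.
\]
If both are equalities, then $\nu_1=0$ and $E^{\vee\vee}$ is locally free and projectively flat, so $\nu(E^{\vee\vee})=r$. Otherwise $q(E^{\vee\vee})<0$. If $E^{\vee\vee}/E$ is non-zero, the leading term of its Chern character is an effective cycle of codimension at least $2$, so $q(E)<q(E^{\vee\vee})$.
\end{proof}

For a Higgs bundle $E$, let $V_E=K_L^{-1}\otimes E$, placed in degree $-n$, and let $W_E=\Omega_L^\bullet\otimes V_E$. Give $W_E\otimes S$ the differential $\delta=\theta+\sum_j\xi_j\,dz_j\wedge$. This is the Koszul complex of the commuting operators $\xi_j+\theta(\xi_j)$, so it resolves the $S$-module $E$. Left multiplication defines a map of complexes
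\begin{equation}\label{koszul}
\big(\Omega_L^\bullet\otimes\shom(E,E'),[\theta,-]\big)\longrightarrow\shom_S(W_E\otimes S,W_{E'}\otimes S),
\end{equation}
compatible with composition. Its composite with the quasi-isomorphism to $\shom_S(W_E\otimes S,E')$ is an isomorphism, so \eqref{koszul} is a quasi-isomorphism.

\begin{corollary}\label{cot}
Direct sums of stable Higgs bundles with $\nu=r$ span a formal dg subcategory of $\mathbf D(T^*L)$. Its morphism spaces are the cohomologies of the flat bundles $(\shom(E,E'),D'+D'')$.
\end{corollary}
\begin{proof}
Compute $\RHom$ by the Dolbeault complexes on $T^*L$ of the resolutions $W_E\otimes\sO_{T^*L}$. Pullback and left multiplication map $(A^\bullet(\shom(E,E')),D'')$ to these complexes, compatibly with composition. These maps are quasi-isomorphisms by the argument for \eqref{koszul}, since the support of $E'$ is finite over $L$. The maps of Theorem \ref{two} are also compatible with composition.
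\end{proof}

\begin{definition}
A \emph{Hodge system} is a finite direct sum of stable Higgs bundles with $\nu=r$, each with a weight grading which makes it a weighted $S$-module.
\end{definition}

On a stable summand, the operator acting by $e^{\sqrt{-1}\,tp}$ in weight $p$ conjugates $\theta$ to $e^{\sqrt{-1}\,t}\theta$. For real $t$ it is unitary, by the uniqueness in Theorem \ref{HE}. Thus the weight spaces are orthogonal. Give $\Omega^1_L$ weight $-1$, $K_L^{-1}$ weight $n$, and $(0,1)$-forms weight $0$. Then $D''$, $\delta$ and \eqref{koszul} preserve weight, while $D'$ lowers it by $1$.

\subsection{Filtrations.}\label{filt}

Since $[\omega]$ need not be rational, we first need a finiteness statement; compare \cite{To}.

\begin{lemma}\label{finite}
Let $F$ be supported on $L$ and pure of dimension $n$. For any $c$, only finitely many numbers $\ge c$ are degrees of subsheaves of $F$.
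\end{lemma}
\begin{proof}
The property passes to extensions. Filtering by the saturations of the $\sI^kF$, we may assume that $F$ is a torsion-free $\sO_L$-module. Choose a K\"ahler modification $f:(L',\omega')\to L$ on which $F'=f^*F/\text{torsion}$ is locally free, and fix a metric on $F'$.

Let $G\subset F$ have rank $s>0$, and let $G'$ be the image of $f^*G$ in $F'$. The map $\det G'\to\bigwedge^sF'$ induces a singular metric on $\det G'$ whose Chern current is at most $C\omega'$, with $C$ independent of $G$. Hence $Cf_*[\omega']-c_1(G)$ is represented by a closed positive current. If $\deg G\ge c$, its mass is bounded. So $c_1(G)$ lies in a bounded subset of a lattice.
\end{proof}

An \emph{$\sI$-filtration} of $F$ is a finite decreasing filtration by coherent subsheaves, indexed by some $\frac1N\Z$, with $\sI F^p\subset F^{p+1}$. Its associated graded is a weighted Higgs sheaf.

\begin{proposition}\label{filtration}
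Let $F$ be supported on $L$. If $F$ is semistable of degree $0$, then $q(F)\le0$. Moreover, $F\in\cC(X)$ if and only if it has an $\sI$-filtration for which $\gr F$ is a Hodge system.
\end{proposition}
\begin{proof}
Let $F$ be semistable of degree $0$. Consider the $\sI$-filtrations indexed by $\Z$ whose terms are saturated, such as the saturations of the $\sI^pF$. Each $\deg F^p$ is non-positive, and by Lemma \ref{finite} the non-zero degrees are bounded away from $0$. By the same lemma, $\sum_p\deg F^p$ takes only finitely many values above any bound. Choose a filtration maximising it.

Suppose that a graded Higgs subsheaf $G\subset\gr F$ has positive degree. We may take $G$ saturated. Let $\widetilde F^{p+1}$ be the preimage of $G^p$ in $F^p$. This is a filtration of the same kind, and its sum of degrees is larger by $\deg G$. So no such $G$ exists.

Take a maximal chain $\gr F=G_0\supsetneq\dots\supsetneq G_N=0$ of saturated graded Higgs subsheaves of degree $0$, and put $E_j=G_j/G_{j+1}$. Graded Higgs subsheaves of $E_j$ of intermediate rank have negative degree. Any Higgs subsheaf has the same rank and degree as its associated graded for the filtration $E_j^{\ge p}$, and the latter is a graded Higgs subsheaf. So $E_j$ is stable, and Lemma \ref{lex} gives $q(F)=\sum q(E_j)\le0$.

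If $q(F)=0$, each $E_j$ is locally free with $\nu=r$. For $0\le j<N$, let $F^{p+j/N}$ be the preimage of $G_j^p$ in $F^p$. This is an $\sI$-filtration with associated graded $\bigoplus E_j$, where the weights of $E_j$ are shifted by $j/N$.

Conversely, if $\gr F$ is a Hodge system, then $F$ is pure and $\nu(F)=r(F)$. A subsheaf $G$ gives a Higgs subsheaf $\gr G\subset\gr F$, so $\deg G\le0$.
\end{proof}

\begin{corollary}\label{sub}
Let $F\in\cC(X)$ be non-zero. Every saturated subsheaf of degree $0$ lies in $\cC(X)$. The sheaf $F$ is stable if and only if $\Hom(G,F)=0$ for all $G\in\cC(X)$ with $r(G)<r(F)$.
\end{corollary}
\begin{proof}
Such a subsheaf and its quotient are semistable of degree $0$. Their invariants $q$ are non-positive with sum $0$, so both vanish. This proves the first claim and one direction of the second. For the other, the image of a non-zero map $G\to F$ has non-negative degree and intermediate multiplicity.
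\end{proof}

\subsection{The formal neighbourhood.}

Extend the Poisson bracket of $T^*L$ to $\sA^{0,\bullet}(\hS)=\prod_k\sA^{0,\bullet}(S^k)$ by
\[
\{f,g\}=\sum_j\big(\partial_{\xi_j}f\wedge\partial_{z_j}g-\partial_{z_j}f\wedge\partial_{\xi_j}g\big).
\]

\begin{lemma}\label{alpha}
There is $\alpha\in A^{0,1}(\hS^{\ge2})$ with $\db\alpha+\frac12\{\alpha,\alpha\}=0$, together with a map of sheaves of dg algebras
\[
\hO\longrightarrow\sD:=\big(\sA^{0,\bullet}(\hS),\ d_\alpha=\db+\{\alpha,-\}\big).
\]
This map is locally isomorphic to $\hS\to(\sA^{0,\bullet}(\hS),\db)$, by filtered isomorphisms inducing the identity on associated gradeds. For $T^*L$ we may take $\alpha=0$.
\end{lemma}
\begin{proof}
Darboux coordinates adapted to $L$ give local Poisson isomorphisms $\phi_j:\hO\to\hS$ inducing the identity on associated gradeds. A homogeneous symplectic vector field of positive weight has a unique homogeneous Hamiltonian. So the $\phi_j\phi_k^{-1}$ form a cocycle in the sheaf of pro-unipotent groups $\exp\hS^{\ge2}$.

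A partition of unity trivialises this cocycle, one weight at a time, in $\exp\sA^{0,0}(\hS^{\ge2})$. We obtain sections $u_j$ with $u_j\phi_j=u_k\phi_k$, and these define the required map. Since $u_k^{-1}u_j$ is holomorphic, the operators $u_j\db u_j^{-1}$ glue. They have the form $\db+\{\alpha,-\}$ and square to zero. The adjoint action of $\sA^{0,\bullet}(\hS^{\ge2})$ is faithful, so $\alpha$ is global and satisfies the equation.
\end{proof}

Let $F$ be supported on $L$. A \emph{model} of $F$ is a dg $\sD$-module $P$ with $\mathscr H^0(P)\cong F$ which is locally isomorphic to $Q\otimes_{\hO}\sD$, for a finite free $\hO$-resolution $Q$ of $F$.

\begin{lemma}\label{models}
The forgetful functor from the dg category of models to $\mathbf D(X)$ induces quasi-isomorphisms on morphism complexes.
\end{lemma}
\begin{proof}
The complex $\shom_\sD(P,P')$ is bounded and fine. It therefore suffices to check locally that it maps quasi-isomorphically to $R\shom_{\sO_X}(P,P')$. Choose locally a finite free $\sO_X$-resolution $Q$ of $F$. Since $\hO$ is flat over $\sO_X$ and $F\otimes\hO=F$, the complex $Q\otimes\hO$ also resolves $F$. Thus $P$ is locally homotopy equivalent to $Q\otimes\sD$, and both sides are identified with $\shom_{\sO_X}(Q,P')$.
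\end{proof}

\subsection{Quantisation.}

Fix a closed imaginary $(1,1)$-form $\eta$ representing $-2\pi\sqrt{-1}\,\beta$. Locally write $\eta=db'$ with $b'$ of type $(0,1)$, and write the K\"ahler volume form as $e^\rho$ times the coordinate volume form. Put
\[
b=b'-\tfrac12\db\rho,\qquad\kappa=db.
\]
The form $\kappa$ is global. It represents $-2\pi\sqrt{-1}\,c_1(V_E)/r(E)$ for every Hodge system $E$. Give $V_E$ the corresponding metric of Theorem \ref{HE}, summand by summand.

We define a dg category $\cB^+$ whose objects are the Hodge systems and one further object $\one$, with $W_\one=\sO_L$. Let $\mathrm{Diff}^k(x,y)$ consist of the operators $\sA^{0,\bullet}(W_x)\to\sA^{0,\bullet}(W_y)$ which, in holomorphic coordinates and frames, have the form
\[
\sum_{|I|\le k}f_I\,\partial_z^I,\qquad f_I\in\sA^{0,\bullet}(\shom(W_x,W_y)).
\]
Set $\cB^+(x,y)=\bigoplus_{k\ge0}\hbar^k\,\mathrm{Diff}^k(x,y)$, with weights coming from $\hbar$, $W_x$ and $W_y$. The symbol map $\hbar\partial_{z_j}\mapsto\xi_j$ gives
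\[
\cB_0^+(x,y)=A^{0,\bullet}\big(\shom(W_x,W_y)\otimes S\big).
\]
For scalar operators $f$ and $g$, the symbol of $\hbar^{-1}[f,g]$ is the Poisson bracket of their symbols.

The differential $d$ is the graded commutator with the local operators
\[
D_E=D''+\hbar D'-b,\qquad D_\one=\db-b.
\]
These have weight $0$. They square to zero because $\db b=0$ and $\partial b=\kappa$. Two choices of $b$ differ by a closed $(0,1)$-form. Such a form has antiholomorphic coefficients, so it is central, and $d$ is globally defined. Modulo $\hbar$, the differential is induced by $\db+\delta$ on the objects $E$ and by $\db$ on $\one$.

Let $\cB\subset\cB^+$ be the full subcategory of Hodge systems. It does not involve $X$.

\begin{proposition}\label{Bconst}
The dg category $\cB$ is constant.
\end{proposition}
\begin{proof}
Let $\mathcal K(E,E')$ be the kernel of $D'$ on $A^\bullet(\shom(V_E,V_{E'}))$, with differential $D''$. It is weighted because $D'$ is homogeneous. Left multiplication defines a dg functor $\mathcal K[\hbar]\to\cB$. This is a quasi-isomorphism modulo $\hbar$, by Theorem \ref{two} and \eqref{koszul}. So $\hbar$ acts bijectively on the cohomology of its cone. That cohomology has weights bounded below, and hence vanishes.
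\end{proof}

\begin{proposition}\label{twist}
Let $\beta$ be admissible. There is a regular $\gamma$ on $\cB^+$ such that every $\hbar\gamma_x$ has symbol $\alpha\cdot\mathrm{id}$, and $R_\one\equiv0$ modulo $\hbar$. If $\alpha=0$, we may take $\gamma=0$.
\end{proposition}
\begin{proof}
Lift $\alpha\cdot\mathrm{id}$, weight by weight, to an element $\alpha_x\in\widehat{\cB^+}(x,x)$ of degree $1$, and put $\gamma_x=\alpha_x/\hbar$. The symbols $\alpha\cdot\mathrm{id}$ commute with all morphisms, so $d^\gamma$ has no pole. In a local frame, $\alpha_x=s+\hbar e$ with $s$ scalar, and hence $[\alpha_x,\alpha_x]\equiv[s,s]$ modulo $\hbar^2$. Thus
\[
\hbar R_x=d\alpha_x+\tfrac1{2\hbar}[\alpha_x,\alpha_x]
\]
has symbol $\db\alpha+\frac12\{\alpha,\alpha\}=0$. So $\gamma$ is regular for any choice of lifts.

It remains to choose $\alpha_\one$. Transposition with respect to the volume form, combined with $\hbar\mapsto-\hbar$, defines a weight-preserving graded anti-involution $\tau$ of $\cB^+(\one,\one)$. Locally this algebra is generated by $\hbar$, the forms, and the operators $p_j=\hbar(\partial_{z_j}+\frac12\partial_{z_j}\rho)$. The map $\tau$ fixes the forms and the $p_j$, so it is the identity on symbols. The derivation $d_0=[\db+\frac12\db\rho,-]$ preserves the forms and kills the $p_j$, so it commutes with $\tau$.

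By averaging, take $\alpha_\one$ to be $\tau$-invariant. Then $\gamma_\one$ and $d_0\gamma_\one+\gamma_\one^2$ are anti-invariant. The latter equals $R_\one+[b',\gamma_\one]$, so it has no pole, and its symbol must vanish. Therefore $R_\one$ has symbol $-\{\alpha,b'\}=-d_\alpha b'$.

On a good cover, $b'_j-b'_k=dg_{jk}=d_\alpha g_{jk}$ with $g_{jk}$ antiholomorphic. The constants $g_{jk}+g_{kl}+g_{lj}$ represent $\pm[\eta]$. Hence the global form $d_\alpha b'$ represents, up to sign, the image of $[\eta]$ in $H^2(L,\hO)$. By admissibility, $d_\alpha b'=d_\alpha c$ for some $c\in A^{0,1}(\hS)$.

Since $d_\alpha b'$ has positive weight, the weight zero part $c_0$ of $c$ is $\db$-closed. By Hodge theory, $c_0=\zeta+\db f$ with $\zeta$ a closed $(0,1)$-form. Subtracting the cocycle $\zeta+d_\alpha f$, we may assume that $c$ has positive weight. Adding a lift of $c$ to $\gamma_\one$ leaves the symbol of $\hbar\gamma_\one$ unchanged, and adds $d_\alpha c+c^2=d_\alpha b'$ to the symbol of $R_\one$.
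\end{proof}

\section{Applications}\label{s3}

We identify $\MC(\cB_0^\gamma)$ with $\cC(X)$ and deduce Theorems \ref{A} and \ref{B}. We then pass to nearby sheaves, and end with a non-formal example. Except in that example, $\beta$ is admissible and $\gamma$ is as in Proposition \ref{twist}.

\subsection{Sheaves as Maurer--Cartan elements.}

The constructions of the last paragraph are local on $L$, so they give sheaves. Modulo $\hbar$, the completed sheaf of endomorphisms of $\one$ with differential $d^\gamma$ is $\sD$. The completed sheaf of morphisms from $\one$ to $E$ is the locally free graded $\sD$-module
\[
P_E=\sA^{0,\bullet}(W_E\otimes\hS),
\]
and $\widehat\cB_0(E,E')=\Hom_\sD(P_E,P_{E'})$. Since $R_\one\equiv0$, the operator $d^\gamma+a$ on $P_E$ has square $R_E+d^\gamma a+a^2$. Thus
\[
(E,a)\longmapsto P(E,a)=(P_E,d^\gamma+a)
\]
is a fully faithful dg functor from $\MC(\cB_0^\gamma)$ to dg $\sD$-modules.

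\begin{proposition}\label{realise}
This functor induces a quasi-equivalence $\MC(\cB_0^\gamma)\simeq\cC(X)$. The sheaf corresponding to $(E,a)$ has an $\sI$-filtration with associated graded $E$.
\end{proposition}
\begin{proof}
\emph{Each $P(E,a)$ is a model.} On a small polydisc, use Lemma \ref{alpha} and a homogeneous holomorphic frame of $W_E$ to write the differential as $\db+\delta+e$, with $e$ linear and of positive weight. Let $\mathfrak a$ be the complex of linear endomorphisms with differential $d=[\db+\delta,-]$. Let $\mathfrak h$ be the subcomplex of holomorphic endomorphisms of $W_E\otimes\hS$. The quotient $\mathfrak a/\mathfrak h$ is acyclic in each weight, by the Dolbeault lemma.

Suppose that the components of $e$ of weight less than $w$ lie in $\mathfrak h$. The equation $de+e^2=0$ gives $de_w\in\mathfrak h$, so $e_w-dc\in\mathfrak h$ for some $c$ of weight $w$. Conjugation by $1+c$ makes $e_w$ holomorphic and does not affect lower weights. In the limit $e\in\mathfrak h$. So $P(E,a)$ is locally $Q\otimes_{\hO}\sD$, where $Q=(W_E\otimes\hS,\delta+e)$.

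The weight filtration on $Q$ is complete, and its associated graded is the Koszul resolution of $E$. Taking sections over polydiscs, we see that $Q$ has cohomology only in degree $0$, and that the induced filtration there is finite with associated graded $E$. The filtration and this identification are globally defined on $P(E,a)$. Hence $F=\mathscr H^0P(E,a)$ is coherent and supported on $L$, and $P(E,a)$ is a model of it. Proposition \ref{filtration} gives $F\in\cC(X)$. By Lemma \ref{models}, only essential surjectivity remains.

\emph{Each $F\in\cC(X)$ occurs.} Choose an $\sI$-filtration with $E=\gr F$ a Hodge system, and put $\mathscr F=F\otimes_{\hO}\sD$. In the local description of Lemma \ref{alpha}, this is the Dolbeault complex of a filtered vector bundle. So $\mathscr F$ resolves $F$, and $\gr\mathscr F=\sA^{0,\bullet}(E)$. By a partition of unity, lift the Koszul augmentation $\epsilon_0$ to a filtered $\sD$-linear map $\epsilon:P_E\to\mathscr F$.

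Starting from $a=0$, put
\[
\nabla=d^\gamma+a,\qquad u=\nabla^2,\qquad v=d_{\mathscr F}\epsilon-\epsilon\nabla.
\]
The maps $u$ and $v$ are $\sD$-linear and strictly raise the filtration. They satisfy $[\nabla,u]=0$ and $d_{\mathscr F}v+v\nabla=-\epsilon u$. If both raise the filtration by at least $w>0$, these identities say that their leading terms $(u_w,v_w)$ form a cocycle in the cone of
\[
(\epsilon_0)_*:\cB_0(E,E)\longrightarrow A^{0,\bullet}\big(\shom_S(W_E\otimes S,E)\big).
\]
This cone is acyclic in each weight. Changing $a$ and $\epsilon$ by terms with leading parts $a'$ and $\epsilon'$ of weight $w$ changes $(u_w,v_w)$ by the coboundary $(da',\,d\epsilon'-\epsilon_0a')$. We can therefore make $(u_w,v_w)$ vanish.

The weights are discrete, so the process converges to a pair $(a,\epsilon)$ with $u=v=0$. The induced map $\mathscr H^0P(E,a)\to F$ is the identity on associated gradeds, and hence is an isomorphism.
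\end{proof}

\subsection{Formality.}

\begin{proof}[Proof of Theorem \ref{B}]
Apply Proposition \ref{realise} to $X$, and to $T^*L$ with $\gamma=0$. Together with Proposition \ref{Bconst} and Theorem \ref{rigid}, this gives
\[
\cC(X)\simeq\MC(\cB_0^\gamma)\cong\MC(\cB_0)\simeq\cC(T^*L).
\]
Corresponding sheaves have filtrations with the same associated graded, so multiplicities agree. Corollary \ref{sub} shows that stability is preserved. It also shows that the summands of a polystable object lie in the category, so polystability is preserved.

The objects of $\cC(T^*L)$ are locally free over $\sO_L$ and have $\nu=r$, by Proposition \ref{filtration}. Finally, let $i_*E\in\cC(X)$ with $E$ a polystable vector bundle. Then $E$ is a Hodge system concentrated in one weight. So $\Phi(i_*E)$ has a one-step filtration with associated graded $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
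By Theorem \ref{B}, the polystable objects span a dg category quasi-equivalent to a full subcategory of the one in Corollary \ref{cot}. Take for $\mathbb V_F$ the bundle $\Phi(F)$ with the connection $D'+D''$, using the same curvature form for all $F$.
\end{proof}

\subsection{Nearby sheaves.}

Let $Y$ be a smooth quasi-projective variety. All sheaves and families below have proper support, so algebraic and analytic derived morphisms agree. We call $F$ \emph{formal} if $\RHom(F,F)$ is formal. An \emph{arc} through $F$ is a flat deformation of $F$ over $\C[[t]]$.

We use two known results. The first is the Maurer--Cartan description of deformations \cite{GM,ELO}, combined with Grothendieck's existence and comparison theorems. Let $\mathcal T\subset\mathbf D(Y)$ be a full dg subcategory of sheaves. Then the $\C[[t]]$-linear dg category of arcs through its objects is quasi-equivalent to $\MC(\mathcal T[t])$, where $\mathcal T$ has weight $0$ and $t$ has weight $1$. Concretely, one perturbs the differentials of injective resolutions. An $\Aa$-quasi-equivalence of categories $\mathcal T$ induces one of the categories $\MC(\mathcal T[t])$, by the formulas in Lemma \ref{gauge}. These formulas commute with extracting roots of $t$. The second result is the following.

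\begin{theorem}[Kaledin \cite{Ka}, Lunts {\cite[\S6]{Lu}}]\label{KL}
Let $A$ be a minimal $\Aa$-algebra, finite and free over an integral domain $\Lambda\supset\C$. Suppose that the bigraded Hochschild cohomology groups of its underlying graded algebra are free over $\Lambda$. If $A$ is formal over some field containing $\Lambda$, then $A$ is formal.
\end{theorem}

\begin{lemma}\label{constructible}
Let $\mathcal F$ be a flat family of sheaves on $Y$ over an irreducible variety $T$. After shrinking $T$, either the closed fibres and the geometric generic fibre are all formal, or none of them is.
\end{lemma}
\begin{proof}
We may assume that $T$ is smooth and affine and that $\Ext^\bullet(\mathcal F,\mathcal F)$ is free. Then $\RHom(\mathcal F,\mathcal F)$ has a minimal model $A$ over $\sO(T)$, compatible with base change. All data descend to a countable field. So a suitable field isomorphism $\overline{\C(T)}\cong\C$ identifies the geometric generic fibre with a very general closed fibre. If no closed fibre is formal, we are done.

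Suppose that the fibre at $s$ is formal, with cohomology algebra $H$. Sending local coordinates at $s$ to algebraically independent elements of $t\C[[t]]$ gives an injection $\sO(T)\to\C[[t]]$. By the description of arcs, $A\otimes\C[[t]]$ is quasi-isomorphic to $(H[[t]],[a,-])$ for some $a\in tH^1[[t]]$. Its cohomology has rank $\dim H$, so $[a,-]=0$.

Thus over $\C((t))$ the algebra $A$ is formal, with underlying algebra $H((t))$. The scheme of graded algebra isomorphisms between $A$ and $H\otimes\sO(T)$ therefore dominates $T$. Let $T'$ be a reduced irreducible component of this affine scheme which dominates $T$. Over $T'$ the underlying algebra is constant, so its Hochschild cohomology is free. By Theorem \ref{KL}, $A$ is formal over $\C(T)$, and then over $T'$. The image of $T'$ contains a dense open subset of $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Cc}]
Polarise $T^*L$ by the pullback of $\sO_L(1)$. By Riemann--Roch on $L$, the non-zero objects of $\cC(X)$ and $\cC(T^*L)$ share one reduced Hilbert polynomial $p$. A subsheaf of such an object either has negative degree, or has its saturation in the category, by Corollary \ref{sub}. Hence:
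\begin{itemize}
\item[$(*)$] these objects are Gieseker semistable, and their subsheaves with reduced Hilbert polynomial $p$ again lie in the category.
\end{itemize}
The given sheaf $F$ is Gieseker polystable, since its summands are stable with polynomial $p$.

The moduli space is a good quotient of an open subscheme of a Quot scheme, in which the closed orbits correspond to Gieseker polystable sheaves \cite{S3}. Let $Z$ be the set of points with closed orbit whose sheaf is not formal. The union of the closed orbits is constructible, so $Z$ is constructible by Lemma \ref{constructible} and Noetherian induction.

Suppose that the theorem fails. The closure of $Z$ is invariant and has closed image in the moduli space, so it contains the closed orbit of $F$. Choose a smooth curve mapping to this closure, passing through $F$, with general point in $Z$. Completing gives an arc $\mathcal F$ through $F$. Its geometric generic fibre is Gieseker polystable. It is not formal, by Lemma \ref{constructible} and Theorem \ref{KL} applied over a field. We show that this is impossible.

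After extracting a root of $t$, the generic fibre is a sum of geometrically Gieseker stable sheaves. Their intersections $\mathcal F_j$ with $\mathcal F$ have flat quotients. By $(*)$, they are arcs through objects of $\cC(X)$. Theorem \ref{B} gives corresponding arcs $\mathcal E_j$ through objects of $\cC(T^*L)$.

We claim that the generic fibre of $\mathcal E_j$ is geometrically Gieseker stable. It is semistable by openness. If it is not geometrically stable, then after extracting a further root it has a proper non-zero subsheaf with reduced Hilbert polynomial $p$. As before, this extends to an arc $\mathcal E'\subset\mathcal E_j$ through an object of $\cC(T^*L)$. The corresponding arc $\mathcal F'$ on $X$ has smaller multiplicity than $\mathcal F_j$, and $\Hom(\mathcal F',\mathcal F_j)[t^{-1}]\ne0$. Its generic fibre is semistable with polynomial $p$. This contradicts the stability of the generic fibre of $\mathcal F_j$.

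Choose a field isomorphism $\overline{\C((t))}\cong\C$. The geometric generic fibre $E$ of $\bigoplus\mathcal E_j$ becomes a Higgs bundle on a smooth complex projective variety. On that variety define $\nu$ using the class $c_1(E)/r(E)-\frac12c_1(K)$ in place of $\beta$. Intersection numbers are unchanged by specialisation and by field isomorphisms, so $\deg E=0$ and $q(E)=0$.

By Lemma \ref{lex}, all Jordan--H\"older factors of $E$ for slope stability are locally free with $\nu=r$. They thus have polynomial $p$, so the Gieseker stable summands of $E$ are slope stable. By Corollary \ref{cot}, $E$ is formal. Its derived endomorphism algebra is that of the geometric generic fibre of $\bigoplus\mathcal F_j$, which is also the geometric generic fibre of $\mathcal F$. This is the required contradiction.
\end{proof}

\subsection{A non-formal example.}

\begin{example}\label{example}
Let $U\subset\C^2$ be a small ball about $0$. Let $X$ be the quotient of $T^*U$ by the lattice spanned by
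\[
dx_1,\qquad dx_2,\qquad\sqrt{-1}\,dx_1+x_2^3\,dx_2,\qquad\sqrt{-1}\,dx_2.
\]
These forms are closed, so $X$ is symplectic and $X\to U$ is a Lagrangian fibration. The central fibre $L$ is a product of two elliptic curves. Let $\Theta$ be a line bundle defining the product principal polarisation. Then $i_*\Theta$ is stable, and $\nu(i_*\Theta)=1$ for $\beta=c_1(\Theta)$.

An infinitesimal deformation of $i_*\Theta$ is a line bundle on an embedded deformation of $L$. The latter are parametrised by $U$, since $H^0(N_{L/X})=T_0U$. The bundle $\Theta$ extends exactly where the period matrix is symmetric, that is, over the subscheme $x_2^3=0$. Over this subscheme its extensions form a torsor under the relative Picard torus. The deformation ring of $i_*\Theta$ is therefore
\[
\C[[x_1,x_2,y_1,y_2]]/(x_2^3).
\]
The deformation ring of a formal dg algebra is defined by quadrics \cite{GM}, so $\RHom(i_*\Theta,i_*\Theta)$ is not formal. On $T^*L$ the same line bundle is formal, by Corollary \ref{cot}. Thus admissibility cannot be omitted from Theorem \ref{A} or Theorem \ref{B}.
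\end{example}

\begin{thebibliography}{99}\small
\bibitem{BMM} R. Bandiera, M. Manetti, F. Meazzini, \emph{Formality conjecture for minimal surfaces of Kodaira dimension 0}, Compos. Math. 157 (2021).
\bibitem{BGKP} V. Baranovsky, V. Ginzburg, D. Kaledin, J. Pecharich, \emph{Quantization of line bundles on Lagrangian subvarieties}, Selecta Math. 22 (2016).
\bibitem{BS} I. Biswas, G. Schumacher, \emph{Yang--Mills equation for stable Higgs sheaves}, Internat. J. Math. 20 (2009).
\bibitem{Bl} J. Block, \emph{Duality and equivalence of module categories in noncommutative geometry}, CRM Proc. Lecture Notes 50 (2010).
\bibitem{BZ} N. Budur, Z. Zhang, \emph{Formality conjecture for K3 surfaces}, Compos. Math. 155 (2019).
\bibitem{DS} A. D'Agnolo, P. Schapira, \emph{Quantization of complex Lagrangian submanifolds}, Adv. Math. 213 (2007).
\bibitem{DEL} R. Donagi, L. Ein, R. Lazarsfeld, \emph{Nilpotent cones and sheaves on K3 surfaces}, Contemp. Math. 207 (1997).
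\bibitem{ELO} A. Efimov, V. Lunts, D. Orlov, \emph{Deformation theory of objects in homotopy and derived categories I--III}, Adv. Math. 222 (2009), 224 (2010), 226 (2011).
\bibitem{FOOO} K. Fukaya, Y.-G. Oh, H. Ohta, K. Ono, \emph{Lagrangian intersection Floer theory: anomaly and obstruction}, AMS/IP, 2009.
\bibitem{GM} W. Goldman, J. Millson, \emph{The deformation theory of representations of fundamental groups of compact K\"ahler manifolds}, Publ. Math. IH\'ES 67 (1988).
\bibitem{GS} S. Gunningham, P. Safronov, \emph{Deformation quantization and perverse sheaves}, arXiv:2312.07595.
\bibitem{Ka} D. Kaledin, \emph{Some remarks on formality in families}, Mosc. Math. J. 7 (2007).
\bibitem{LH} K. Lef\`evre-Hasegawa, \emph{Sur les $\Aa$-cat\'egories}, thesis, Universit\'e Paris 7, 2003.
\bibitem{Lu} V. Lunts, \emph{Formality of DG algebras (after Kaledin)}, J. Algebra 323 (2010).
\bibitem{M1} B. Mladenov, \emph{Formality of differential graded algebras and complex Lagrangian submanifolds}, arXiv:2007.05498.
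\bibitem{M2} B. Mladenov, \emph{Differential graded categories in holomorphic symplectic geometry}, arXiv:2604.06630.
\bibitem{Se} P. Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, EMS, 2008.
\bibitem{S1} C. Simpson, \emph{Constructing variations of Hodge structure using Yang--Mills theory and applications to uniformization}, J. Amer. Math. Soc. 1 (1988).
\bibitem{S2} C. Simpson, \emph{Higgs bundles and local systems}, Publ. Math. IH\'ES 75 (1992).
\bibitem{S3} C. Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety I}, Publ. Math. IH\'ES 79 (1994).
\bibitem{S4} C. Simpson, \emph{Iterated destabilizing modifications for vector bundles with connection}, Contemp. Math. 522 (2010).
\bibitem{To} M. Toma, \emph{Bounded sets of sheaves on K\"ahler manifolds}, J. Reine Angew. Math. 710 (2016).
\bibitem{Yu} S. Yu, \emph{The Dolbeault dga of a formal neighborhood}, Trans. Amer. Math. Soc. 368 (2016).
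\end{thebibliography}
\end{document}
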